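\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\ko}{{\mathcal O}}
\newcommand{\kc}{{\mathcal C}}
\newcommand{\ke}{{\mathcal E}}
\newcommand{\kg}{{\mathcal G}}
\newcommand{\kh}{{\mathcal H}}
\newcommand{\km}{{\mathcal M}}
\newcommand{\Ch}{{\rm CH}}
\newcommand{\NS}{{\rm NS}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\RHom}{{\rm RHom}}
\newcommand{\Ext}{{\rm Ext}}

\begin{document}

\title{Coisotropic subvarieties in Picard number two}
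\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}\noindent
Voisin has conjectured that the points of a projective hyperk\"ahler manifold whose orbit under rational equivalence has dimension at least $i$ form a set of codimension $i$. We prove this for manifolds of ${\rm K3}^{[n]}$ type of Picard number at least two, provided the discriminant group of the transcendental lattice is cyclic of order divisible neither by three nor by four. The new cases are not moduli spaces on any twisted K3 surface and have no Lagrangian fibration. They are also shown to be surface decomposable and covered by Lagrangian subvarieties. The case of Picard number one remains open.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{} All points on rational curves in a projective K3 surface have the same class in the Chow group \cite{BV}, and many other curves consist of rationally equivalent points \cite{Huy14}. Voisin \cite{Voi16} has proposed the following picture for a complex projective hyperk\"ahler manifold $X$ of dimension $2n$. The orbit of a point under rational equivalence is a countable union of subvarieties. Let $S_iX\subset X$ be the set of points whose orbit has dimension at least $i$. She shows that $\dim S_iX\leq 2n-i$ and that every component of this dimension is algebraically coisotropic.

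\begin{conj}[Voisin]\label{conj}
One has $\dim S_iX=2n-i$ for $i=0,\ldots,n$.
\end{conj}

For $i=n$ this asks for a Lagrangian \emph{constant cycle subvariety}, i.e.\ one whose points are all rationally equivalent in $X$.

The case $i=1$ follows from the existence of a uniruled divisor, for which see \cite{CMP,OSY}. Lin \cite{Lin} settled $i=n$ for Lagrangian fibrations. The conjecture is known for moduli spaces of stable objects on K3 surfaces \cite{SYZ,MZ} and on twisted K3 surfaces \cite{CLZZ}. Further results concern particular families, notably those attached to cubic and Gushel--Mukai fourfolds \cite{Voi16,Zha}.

Let $X$ be of ${\rm K3}^{[n]}$ type with Picard number $\rho$. Its transcendental lattice $T(X)$ has a natural complement $N$ of rank $\rho+1$ in the Mukai lattice. The manifold $X$ is a moduli space on a twisted K3 surface exactly when $N$ represents zero. This is automatic for $\rho\geq4$, but for $\rho=2$ there can be an obstruction at each prime dividing the discriminant. It is this case that we study.

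\subsection{} Our main results are the following.
\smallskip

$\bullet$ \emph{Conjecture \ref{conj} holds for $X$ of ${\rm K3}^{[n]}$ type if $\rho\geq2$ and $T(X)^*/T(X)$ is cyclic of order divisible neither by $3$ nor by $4$ (see Theorem \ref{thm:main}).}
\smallskip

$\bullet$ \emph{If in addition $N$ does not represent zero, then $X$ is surface decomposable and covered by Lagrangian subvarieties (see Theorem \ref{thm:good}).}
\smallskip

The last two properties are conjectured for all $X$, by Voisin and by O'Grady, respectively, see \cite{Voi22}. We do not prove any of the three conjectures in general. Section \ref{sec:further} explains where the hypotheses are needed.

\subsection{} Each primitive $v\in N$ of positive square determines a hyperk\"ahler manifold, up to birational equivalence, and $X$ is one of them. We treat them all at once. If $v$ is orthogonal to a class of square two, the fixed locus of an antisymplectic involution yields a constant cycle Lagrangian. Extensions of sheaves yield correspondences between the manifolds for $v_1$, $v_2$, and $v_1+v_2$, which move such subvarieties from one manifold to another. The main point is that their dimension does not drop in the process. This is a positivity statement for the irrational isotropic classes (Lemma \ref{lem:pos}). Since $N$ is indefinite, it has enough classes of square two for every $v$ to be reached.

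Several ingredients come from earlier work. The view of a deformation of a moduli space as a moduli space on a noncommutative K3 surface is due to Markman and Mehrotra \cite{MM}. The recovery of the class of a point from a class in K-theory is the argument of Marian and Zhao \cite{MZ}. Extensions are used to study zero-cycles in \cite{SYZ}. Fixed curves of non-symplectic automorphisms of K3 surfaces were shown to be constant cycle curves by Huybrechts \cite[Prop.\ 7.1]{Huy14}, and Proposition \ref{prop:fixed} is an analogue in higher dimension. The involutions themselves are those of Flapan, Macr\`i, O'Grady, and Sacc\`a \cite{FMOS1,FMOS2}.

\section{Special subvarieties}

\subsection{} Chow groups have rational coefficients. By Roitman's theorem this is harmless for points on a hyperk\"ahler manifold. A \emph{correspondence} from $Y$ to $M$, both smooth and projective, is a class in $\Ch^{\dim M}(Y\times M)$. Two standard facts are used freely. The locus on which two families of cycles are rationally equivalent is a countable union of closed subvarieties. Two correspondences that agree on all points of $Y$ induce the same pull-back on holomorphic forms.

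Let $\Lambda=U^4\oplus E_8(-1)^2$. A \emph{period} is a line $\CC\sigma\subset\Lambda_\CC$ with $\sigma^2=0$ and $\sigma.\bar\sigma>0$. We put $N=\sigma^\perp\cap\Lambda$ and always assume that $N$ contains a positive definite plane. A \emph{Mukai vector} is a primitive $v\in N$ with $v^2>0$, and $n(v):=v^2/2+1$.

For $M$ of ${\rm K3}^{[n]}$ type, $n\geq2$, there is a distinguished ${\rm O}(\Lambda)$-orbit of primitive embeddings $H^2(M,\ZZ)\subset\Lambda$. An isometry between two such lattices respects these orbits if and only if it is, up to sign, a parallel transport operator \cite[Cor.\ 9.5, Thm.\ 9.8]{Mar11}. A \emph{model} of $v$ is a manifold $M$ of ${\rm K3}^{[n(v)]}$ type with a Hodge isometry $H^2(M,\ZZ)\simeq v^\perp\subset\Lambda$ in the distinguished orbit. Models exist by the surjectivity of the period map, and they are projective \cite{Huy99}. Every projective manifold of ${\rm K3}^{[n]}$ type is a model for some period and some $v$.

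\subsection{} Let $M$ be a model of dimension $2n$ and let $0\leq j\leq n$.

\begin{definition}
A subvariety $Z\subset M$ is \emph{$j$-special} if there are a product $P$ of $j$ smooth projective surfaces and a correspondence $\Xi$ from $P$ to $M$ such that:

i) For every $z\in Z$ there is a point $p\in P$ with $[z]=\Xi_*[p]$.

ii) The form $\Xi^*\sigma$ is a sum of pull-backs of two-forms from the factors of $P$.

Let $C_j(M)\subset H^{2(n-j)}(M,\RR)$ be the span of the classes of the $j$-special subvarieties of dimension $n+j$.
\end{definition}

So a $0$-special subvariety is a constant cycle subvariety. Recall from \cite{Voi22} that $M$ is \emph{surface decomposable} if some smooth projective variety maps generically finitely onto $M$ and onto a product of $n$ surfaces, such that $\sigma$ pulls back to a sum of two-forms from the factors.

\begin{lem}\label{lem:special}
If $C_j(M)\ne0$, then $\dim S_{n-j}M=n+j$. If $C_n(M)\ne0$, then $M$ is surface decomposable and covered by Lagrangian subvarieties.
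\end{lem}

\begin{proof}
Let $Z$ be $j$-special of dimension $n+j$. There is an irreducible closed $I\subset Z\times P$ that maps onto $Z$ and on which $[z]=\Xi_*[p]$. The non-empty fibres of $I\to P$ have dimension at least $n-j$, and each of them lies in one orbit. Thus $Z\subset S_{n-j}M$.

For $j=n$, cut down $I$ until it is generically finite over $M$. The pull-backs of $\sigma$ and $\Xi^*\sigma$ to a resolution of $I$ agree. As $\sigma$ is non-degenerate, $I\to P$ is generically finite as well. Products of $n$ curves in $P$ then yield Lagrangian subvarieties covering $M$.
\end{proof}

\subsection{}\label{sec:functional} We call a closed subset $W\subset Y\times M$ \emph{functional} if there is a correspondence $\Psi$ from $Y$ to $M$ with $\Psi_*[y]=[m]$ for all $(y,m)\in W$.

Suppose that $Y$ is a product of models and that $Z\subset Y$ is a product of $j_k$-special subvarieties. Then every subvariety in the image of $W\cap(Z\times M)\to M$ is $(\sum j_k)$-special. Indeed, one composes the correspondences and notes that $\Psi^*\sigma$ is a sum of forms from the factors of $Y$.

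\begin{lem}\label{lem:models}
For two models $M$ and $M'$ of the same $v$, there is a graded ring isomorphism $H^*(M,\QQ)\simeq H^*(M',\QQ)$ which induces $\pm{\rm id}$ on $v^\perp$ and maps $C_j(M)$ into $C_j(M')$.
\end{lem}

\begin{proof}
By the global Torelli theorem, $M$ and $M'$ with suitable markings are inseparable. As in \cite[Thm.\ 4.3]{Huy99} and \cite[Thm.\ 3.2]{Mar11}, they are therefore the central fibres of smooth families $\km$ and $\km'$ over a disc, with an irreducible analytic $\Gamma\subset\km\times\km'$ whose general fibre is the graph of an isomorphism. The limit cycle $\Gamma_0$ induces a ring isomorphism which is $\pm{\rm id}$ on $v^\perp$.

The map $\Gamma\to\km$ is a proper modification of a manifold, so its fibres are rationally chain connected. For $m\in M$, the class $\Gamma_{0*}[m]$ has degree one and is supported on the fibre over $m$. It thus equals the class of any point in this fibre. So the support of $\Gamma_0$ is functional.
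\end{proof}

\subsection{}\label{sec:good} Assume here that $N$ is anisotropic of rank three. For a model $M$, the two isotropic lines $\RR\ell,\RR\ell'\subset\NS(M)_\RR$ are irrational and Galois conjugate. Recall that $\alpha^{n+1}=0$ for every isotropic $\alpha\in H^2(M,\CC)$, see \cite{Ver}.

\begin{definition}
A Mukai vector $v$ is \emph{$j$-good}, for $0\leq j\leq n=n(v)$, if $\ell^{n-j}\in C_j(M)$.
\end{definition}

Since $C_j(M)$ is defined over $\QQ$, it does not matter which of the two lines is used. By Lemma \ref{lem:models} the model does not matter either.

\begin{lem}\label{lem:good}
i) The class $\ell^n\ell'^j$ is a non-zero multiple of $\ell^{n-j}(\sigma\bar\sigma)^j$.

ii) If $\int_M\gamma\,\ell^n\ell'^j\ne0$ for some $\gamma\in C_j(M)$, then $v$ is $j$-good.
\end{lem}

\begin{proof}
Put $i=n-j$. For $\lambda>0$, consider the isometry that multiplies $\ell'$ by $\lambda$ and $\ell$ by $\lambda^{-1}$, and fixes $T(M)$. The Looijenga--Lunts--Verbitsky algebra \cite{LL,Ver} extends it to a ring automorphism $r_\lambda$ of $H^*(M,\RR)$. Over $\CC$ this one-parameter group is conjugate to the one defining the Hodge decomposition. Hence its weights on $H^{2i}$ lie in $[-i,i]$, and the weight $i$ occurs only on $\RR\ell'^i$, for $h^{2i,0}=1$. Dually, the weight $-i$ occurs exactly once in $H^{4n-2i}$. Both classes in i) have this weight, and by Fujiki's formula both pair non-trivially with $\ell'^i$. This proves i).

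By Pell's equation, for some $\lambda>1$ the isometry is integral and extends to $\Lambda$, fixing $v$. Lemma \ref{lem:models} lifts it, up to sign, to a ring automorphism $G$ preserving $C_j(M)$. Squaring removes the sign. Then $G=r_\lambda\circ k$ with $k$ trivial on $H^2$. So $k$ commutes with the Looijenga--Lunts--Verbitsky algebra and preserves the Hodge--Riemann metric. Its eigenvalues thus have absolute value one, and $\RR\ell'^i$ is the whole generalized $\lambda^i$-eigenspace of $G$ in $H^{2i}$. By assumption the component of $\gamma$ in this space is non-zero, and it lies in $C_j(M)$.
\end{proof}

\section{Specialization}\label{sec:spec}

Let $H\subset\Lambda$ be a primitive positive definite sublattice of rank two, and fix finitely many primitive $v_i\in H$. The periods orthogonal to $H$ form a manifold $\Omega_H$, whose two components are interchanged by an isometry fixing $H$. At a very general period, $N=H$ and the Hodge group of $H^\perp$ is ${\rm SO}(H^\perp)$. Moreover, each $v_i$ has a unique model, of Picard number one.

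By the global Torelli theorem, these models are fibres of algebraic families over an irreducible variety, which is \'etale over an arithmetic quotient of $\Omega_H$. We call a period \emph{generic} if it corresponds to a generic point of this variety over a countable field of definition. An algebro-geometric statement about the models holds for all generic periods once it holds for one.

Now take any period in $\Omega_H$ and models $M_i$. Choose a small disc $\Delta\subset\Omega_H$ centred at this period and containing a generic one. The local Torelli theorem gives families $\km_i\to\Delta$. A generator of $H\cap v_i^\perp$ defines a line bundle on $\km_i$ which, after shrinking $\Delta$, is ample away from the central fibre. So $\km_i$ is obtained from a projective family by a contraction in the central fibre. By \cite[Thm.\ 3.1]{Art} we may regard it as a smooth proper algebraic space over $\CC\{t\}$. The geometric generic fibres are, as abstract schemes, the models at a generic period.

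A subvariety $W$ of the product of the geometric generic fibres spreads out over a finite cover of the punctured disc. It specializes to an effective cycle $W_0$ on $\prod M_i$, whose cohomology class is obtained by parallel transport.

\begin{lem}\label{lem:spec}
If $W$ is functional with respect to one of the factors, then so is the support of $W_0$.
\end{lem}

\begin{proof}
Every point of the support is the specialization of a point of $W$. Specialization commutes with the action of correspondences, also for algebraic spaces \cite{Rie}.
\end{proof}

This includes the case of a single factor, in which $W$ is a constant cycle subvariety.

\section{Deforming moduli spaces}\label{sec:def}

Let $S$ be a projective K3 surface, with Mukai lattice identified with $\Lambda$. By a \emph{moduli space} we mean a smooth projective moduli space $M$ of stable sheaves on $S$ whose class is a Mukai vector $v$. Mukai's isomorphism $v^\perp\simeq H^2(M,\ZZ)$ makes it a model of $v$, see \cite{Yos,Mar11}. Universal families $\ke$ are allowed to be twisted.

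\subsection{} Let $R$ be a local Artinian $\CC$-algebra. We consider flat deformations $\ko_R$ of $\ko_S$ as a twisted presheaf of associative algebras, or equivalently flat deformations of the abelian category ${\rm Qcoh}(S)$. The following facts are needed, see \cite{LVdB,DLL} for (a) and \cite{Low05,Low08} for (b).
\smallskip

(a) Let $R'\to R$ be a small extension with kernel $J$. The obstruction to lifting $\ko_R$ lies in $HH^3(S)\otimes J=0$, and the lifts form a torsor under $HH^2(S)\otimes J$. Here $\dim HH^2(S)=22$.

(b) Let $\ke$ be a flat family of modules over an affine base, and consider a square-zero thickening of the base with ideal $I$. Obstructions, lifts, and their automorphisms are governed by $\Ext^k(\ke,\ke\otimes I)$ for $k=2,1,0$. Changing the lift in (a) by $\xi$ changes the obstruction by the image $\xi_\ke$ of $\xi$ under the characteristic morphism.
\smallskip

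Note also that $\RHom$ of two flat families of coherent modules commutes with base change. It is perfect, because its reduction is.

We say that $M$ \emph{extends} to $\ko_R$ if there are a smooth deformation $M_R$ of $M$ and a twisted flat family of $\ko_R$-modules over it that reduces to $\ke$. By (b) and the Kodaira--Spencer isomorphism $T_M\simeq{\mathcal E}xt^1(\ke,\ke)$, such a family is universal for the flat families that reduce to families in $M$. In particular, $M_R$ is unique.

\begin{lem}\label{lem:obs}
Suppose that $M$ extends to $\ko_R$, and let $\ko_{R'}$ be a lift along a small extension with kernel $J$. There is an element $o\in J$ such that $M$ extends over $R'/J'$, for $J'\subset J$, if and only if $o\in J'$.
\end{lem}

\begin{proof}
Let $U\to M$ be affine and \'etale and such that $\ke$ is untwisted on $U$. Choose a smooth lift of $U_R$. The obstruction to lifting the family lies in $\Ext^2_{S\times U}(\ke,\ke)\otimes J=\ko(U)\otimes J$. It is independent of the lift of $U_R$, as any two lifts are isomorphic. The local obstructions therefore glue to $o\in H^0(M,\ko_M)\otimes J=J$.

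If $o$ vanishes, local solutions exist. Any two of them are related by a unique isomorphism of their bases, since $T_M\simeq{\mathcal E}xt^1(\ke,\ke)$. The isomorphism between the families is unique up to a unit. So the bases glue, and the families glue to a twisted family.
\end{proof}

\begin{prop}\label{prop:def}
Every deformation $M_R$ of a moduli space $M$ is its extension to some $\ko_R$, which is unique up to equivalence.
\end{prop}

\begin{proof}
Argue by induction along small extensions. The obstruction $o$ is an affine function of the lift $\ko_{R'}$. Where it vanishes, the lift $M_{R'}$ is an affine function of $\ko_{R'}$ as well. The linear parts come from the maps
$$o_1:HH^2(S)\to\CC\quad\text{and}\quad d_1:{\rm Ker}(o_1)\to H^1(M,T_M)$$
for first order deformations. It suffices to prove that $d_1$ is injective. Indeed, $h^1(T_M)=21$, so then $o_1\ne0$ and $d_1$ is bijective.

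If $d_1(\xi)=0$, then $\xi_\ke=\beta\cdot{\rm id}$ in $\Ext^2_{S\times M}(\ke,\ke)$ for some $\beta\in H^2(M,\ko_M)$, which records the change of the twist. The same holds for a quasi-universal family, which we now use. A Hochschild class that acts trivially on a sheaf annihilates its Mukai vector under contraction \cite{Hua}. Apply this to $\xi-\beta$, multiply by the two-form $\sigma$ of $S$, and integrate over $S$. With $\Phi(x)=p_{M*}(x\cdot v(\ke))$ one obtains
$$\Phi(x_\xi)=\beta\cup\Phi(\sigma).$$
Here $\xi\mapsto x_\xi$ is contraction with $\sigma$, up to signs on the components, and so is an isomorphism from $HH^2(S)$ onto $H^0(S)\oplus H^{1,1}(S)\oplus H^4(S)$. The right hand side begins in degree four. Hence the dual of $x_\xi$ lies in $v^\perp$ and in the kernel of Mukai's isomorphism. Thus $\xi=0$.
\end{proof}

\begin{prop}\label{prop:second}
Let $M_1$ and $M_2$ be moduli spaces on $S$ with independent Mukai vectors $v_1$ and $v_2$, and put $h=(v_1^2)v_2-(v_1.v_2)v_1\in H^2(M_1,\ZZ)$. Then $M_2$ extends along the formal deformations of $M_1$ that keep $h$ algebraic.
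\end{prop}

\begin{proof}
Let $(R,\mathfrak m)$ be the completed local ring of ${\rm Def}(M_1)$, and let $\varphi\in\mathfrak m\setminus\mathfrak m^2$ define the Hodge locus of $h$. Suppose that $M_2$ extends over $R/(\varphi,\mathfrak m^k)$. Consider the small extension $R'=R/(\mathfrak m\varphi,\mathfrak m^{k+1})$ and the obstruction $o$. Over $R'/(o)$ both moduli spaces extend. Choose sections, corresponding to modules $E_1$ and $E_2$. The line bundle
$$\det\RHom(E_2,\ke_1)^{\otimes v_1^2}\otimes\det\RHom(E_1,\ke_1)^{\otimes(-v_1.v_2)}$$
is untwisted and has class $\pm h$. Hence $\varphi\in(o)=\CC o$. As $\varphi\ne0$ in $R'$, one has $R'/(o)=R/(\varphi,\mathfrak m^{k+1})$.
\end{proof}

\subsection{}\label{sec:kappa} Let $M_1,M_2,\ldots$ be moduli spaces whose Mukai vectors are pairwise independent and lie in a lattice $H$ as in Section \ref{sec:spec}. Choose a disc centred at the period of $S$, with families $\km_i$. The completion of $\km_1$ determines a formal deformation of $\ko_S$ over $\CC[[t]]$, to which all the $M_i$ extend. Call the extensions $\hat M_i$.

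Choose a section $E_i$ of $\hat M_i$. The complex $\RHom(E_i,\ke_i)$ has rank $-v_i^2$. The trivializations of its determinant thus form a $\mu_{v_i^2}$-gerbe $\kg_i\to\hat M_i$, on which $\ke_i$ is untwisted. Put
$$K_{ij}=\RHom(\ke_i,\ke_j)\quad\text{on }\kg_i\times\kg_j.$$
By Grothendieck--Riemann--Roch, the component of ${\rm ch}_2(K_{1j})$ in $H^2(M_1)\otimes H^2(M_j)$ is, up to sign, the orthogonal projection $v_1^\perp\to v_j^\perp$. Chern classes are horizontal and remain in the Hodge filtration \cite{Blo}. So $\hat M_1$ and $\hat M_j$ have the same formal period, i.e.\ $\hat M_j$ is the completion of $\km_j$.

The gerbes algebraize by proper base change. The complexes and the morphisms between them algebraize by Grothendieck's existence theorem for proper stacks, see e.g.\ \cite{HLP}. Let $M_i'$ be the geometric generic fibre over $\CC((t))$. For a point $m\in M_i'$ define
$$\kappa_j(m)={\rm ch}(K_{ij}|_{\{m\}\times\kg_j})\in\Ch^*(M_j').$$

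\begin{lem}\label{lem:point}
For $m\in M_j'$ and $n=n(v_j)$, one has $[m]={\rm c}_{2n}(-K_{jj}|_{\{m\}\times\kg_j})$. In particular, $\kappa_j(m)$ determines $[m]$.
\end{lem}

\begin{proof}
Locally, $K_{jj}$ is a complex of vector bundles in degrees $0,1,2$. On the central fibre, $\kh^2(K_{jj})$ and $\kh^0(K_{jj}^\vee)$ are line bundles on the diagonal \cite{Mar02}. On the relative diagonal, the identity and the Kodaira--Spencer classes lift bases of $\Hom$ and $\Ext^1$. The cohomology of the restriction of $K_{jj}$ to it is therefore locally free. So the supports of the two sheaves contain the relative diagonal, and by Nakayama's lemma they equal it.

Thus $K_{jj}[1]|_{\{m\}\times\kg_j}$ is a vector bundle of rank $2n-2$ away from $m$, and its top Chern class is a multiple of $[m]$. The degree can be computed on the central fibre, where it is one by Markman's formula for the diagonal \cite{Mar02}.
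\end{proof}

\section{Extensions and fixed loci}

\subsection{}\label{sec:surface} Let $v_1,v_2$ be a basis of a lattice $H$ as in Section \ref{sec:spec}, with $v_1.v_2\geq0$. Put $v_3=v_1+v_2$ and $n_i=n(v_i)$, so that
\begin{equation}\label{eqn:dim}
n_3=n_1+n_2+v_1.v_2-1.
\end{equation}

Fix $r>n_1$ and then $s\ll0$. Let $S$ be a K3 surface for which $\NS(S)$ has a basis $L,c$ with
$$L^2=v_2^2,\quad L.c=v_1.v_2,\quad c^2=v_1^2+2rs.$$
We may assume that $-(c^2)L+(L.c)c$ is ample, as its orthogonal complement $\ZZ c$ contains no $(-2)$-class. Normalize the degree so that $\deg L=1$ and $\deg c=0$. The classes $(r,c,s)$ and $(0,L,0)$ span a primitive sublattice with the same Gram matrix as $v_1,v_2$. By \cite[Thm.\ 1.14.4]{Nik} we may identify them with $v_1$ and $v_2$. Let $M_i$ be the moduli space of semistable sheaves of class $v_i$. The next lemma is the usual argument for sheaves of minimal degree, cf.\ \cite{Yos}.

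\begin{lem}\label{lem:stable}
All three spaces consist of stable sheaves, and those in $M_1$ are $\mu$-stable and locally free. For $E_1\in M_1$ and $E_2\in M_2$, every non-split extension
$$0\to E_1\to E_3\to E_2\to0$$
has $E_3\in M_3$. Up to scaling, only finitely many extensions have the same three terms.
\end{lem}

\begin{proof}
All curves in $|L|$ are integral, and $v_3$ has degree one. This settles $M_2$ and $M_3$. Suppose that $E\in M_1$ has more than one $\mu$-stable factor, of classes $w_k=(r_k,a_kc,s_k)$. Since $w_k^2\geq-2$ and $\sum a_k=1$, one finds
$$-2r-\frac{v_1^2}{r}\leq\sum\frac{w_k^2}{r_k}-\frac{v_1^2}{r}=c^2\Bigl(\sum\frac{a_k^2}{r_k}-\frac1r\Bigr)\leq\frac{c^2}{r(r-1)}.$$
This is absurd for $s\ll0$. If $E$ were not locally free, then $v(E^{\vee\vee})^2\leq v_1^2-2r<-2$, which is impossible as well.

Suppose that $E_3$ has torsion $F\ne0$. Then $E_1\subset E_3/F$ has finite colength and so is an equality, i.e.\ the extension splits. A subsheaf $G\subset E_3$ with $0<{\rm rk}(G)<r$ satisfies $\deg G\leq\deg(G\cap E_1)+1\leq0$. So $E_3$ is $\mu$-stable.

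Finally, every non-zero map $E_1\to E_3$ is injective, as otherwise its image would have both positive and non-positive degree. The determinant therefore defines a morphism $\PP(\Hom(E_1,E_3))\to|L|$, which is finite. It records the support of the cokernel, and this proves the last assertion.
\end{proof}

We now use the notation of Section \ref{sec:kappa}. As $\Hom(E_2,E_1)=0$, the complex $K_{21}$ is locally a map of vector bundles in degrees one and two. The lines in $\Ext^1(E_2,E_1)$ are therefore parametrized by a projective $\PP\to\kg_1\times\kg_2$, whose completion carries a universal extension. By Lemma \ref{lem:stable} this defines a morphism to $\hat M_3$, which algebraizes. The resulting map $\PP\to\km_1\times\km_2\times\km_3$ is proper. It has finite fibres, because this is so for $t=0$.

A point of the generic fibre of $\PP$ extends over some $\CC[[t^{1/k}]]$ and gives an exact sequence of modules. So its image $(m_1,m_2,m_3)$ satisfies
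\begin{equation}\label{eqn:add}
\kappa_j(m_3)=\kappa_j(m_1)+\kappa_j(m_2)\quad\text{for }j=1,2,3.
\end{equation}
Let $W\subset M_1'\times M_2'\times M_3'$ be an irreducible subvariety in the image of $\PP$. By (\ref{eqn:add}) and Lemma \ref{lem:point}, it is functional with respect to each of the three factors. For the first factor, e.g., take $\Psi={\rm c}_{2n_1}(K_{21}-K_{31})$.

Hence, on a resolution of $W$, each of the symplectic forms $\sigma_1,\sigma_2,\sigma_3$ is a linear combination of the other two. If the image of $W$ in $M_1'\times M_2'$ has codimension at most one, then $\sigma_1$ and $\sigma_2$ remain linearly independent. In this case
\begin{equation}\label{eqn:forms}
\sigma_3=c_1\sigma_1+c_2\sigma_2\quad\text{with }c_1,c_2\ne0.
\end{equation}

\begin{prop}\label{prop:ext}
Assume $v_1.v_2>0$, and let $M_1,M_2,M_3$ now denote the models at a generic period in $\Omega_H$. There is an irreducible $W\subset M_1\times M_2\times M_3$ of dimension $n_1+n_2+n_3$ which maps onto $M_1\times M_2$ and is functional with respect to each factor. For any such $W$ there are $c_1,c_2,c_3\in\QQ^*$ with
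$$[W]\cdot(c_1\alpha_1+c_2\alpha_2+c_3\alpha_3)=0\quad\text{for all }\alpha\in H^\perp_\CC,$$
where $\alpha_i$ is the class $\alpha$ on the $i$-th factor.
\end{prop}

\begin{proof}
One has $\dim\Ext^1(E_2,E_1)\geq v_1.v_2$ everywhere. So, by (\ref{eqn:dim}), the image of $\PP$ has a component of dimension at least $n_1+n_2+n_3$ that maps onto $M_1'\times M_2'$. By (\ref{eqn:forms}) it is isotropic for a symplectic form, and equality holds. Existence at every generic period follows by Section \ref{sec:spec}.

The argument for (\ref{eqn:forms}) applies to any such $W$. Take for $\sigma_i$ the period, viewed on $M_i$. Then $c_1$ and $c_2$ come from Hodge endomorphisms of $H^\perp_\QQ$ and so are rational. Put $c_3=-1$. The relation extends from $\sigma$ to all $\alpha$, because $H_\QQ^\perp$ is an irreducible Hodge structure.
\end{proof}

\subsection{} The same construction for $v_1.v_2=0$ provides the subvarieties to start from.

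\begin{prop}\label{prop:fixed}
Let $f,u\in\Lambda$ be primitive with $f^2>0$, $u^2=2$, and $f.u=0$. Let $H$ be the saturation of their span. At a generic period in $\Omega_H$, the model of $f$ contains a Lagrangian constant cycle subvariety.
\end{prop}

\begin{proof}
The model is polarized by $\pm u$. Its only non-trivial automorphism is an antisymplectic involution, whose fixed locus is non-empty, smooth, and Lagrangian \cite{FMOS1}. If $H\ne\ZZ f+\ZZ u$, then $(f+u)/2\in H$, and $u$ has divisibility two in $f^\perp$. In this case one component of the fixed locus is a Fano manifold \cite{FMOS2}, and we are done. Otherwise apply Section \ref{sec:surface} with $v_1=f$ and $v_2=u$.
\smallskip

-- Here $L$ is ample of square two and has even intersection with all divisors. So $S$ is a double plane, with covering involution $\tau$. The functor $\DD=\tau^*R{\mathcal H}om(-,\ko_S)$ acts on $\Lambda$ as the reflection in $u$. It preserves $\mu$-stable bundles and thus induces an involution of $M_1$. This involution acts on $f^\perp$ as minus the reflection in $u$. If $E$ is a line bundle of degree one on a smooth $C\in|L|$, then $\DD E[1]\simeq\tau^*(E^{-1}\otimes\omega_C)\simeq E$. Hence $\DD[1]$ induces the identity on $M_2$.

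Let $\hat\ko$ be the formal deformation of $\ko_S$ in Section \ref{sec:kappa}. Then $\DD$ takes perfect complexes over $\hat\ko$ to perfect complexes over $\tau^*\hat\ko^{\rm op}$. The family $\DD\ke_2[1]$ shows that $\hat M_2$ is also the extension of $M_2$ to $\tau^*\hat\ko^{\rm op}$. By the uniqueness in Proposition \ref{prop:def} the two deformations are equivalent, so $\DD$ acts on complexes over $\hat\ko$. It induces automorphisms of $\hat M_1$ and $\hat M_2$. As there are no global vector fields, the second is the identity and the first is an involution $\iota$. On $M_1'$, this is the involution mentioned at the beginning.
\smallskip

-- Define $\kappa'_1$ in the same way as $\kappa_1$, but with $\RHom(\DD\ke_i,\ke_1)$ in place of $K_{i1}$. Put $\delta=\kappa_1+\kappa_1'$. Then $\delta$ vanishes on $M_2'$, while $\delta(m)=\kappa_1(m)+\kappa_1(\iota m)$ for $m\in M_1'$. Moreover, $\delta$ is additive as in (\ref{eqn:add}). So $\delta(m_3)=\delta(m_1)$ on the image of $\PP$. We claim that $\delta$ is constant on $M_1'$.

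The complex $K_{21}$ has rank zero, and the image of $\PP$ in $M_1'\times M_2'$ is the zero locus of its determinant section. The determinant line bundle has the non-zero class $\pm f$ on $\{m\}\times M_2'$. So there is a component $W$ of the image of $\PP$ that maps onto $M_1'$ and whose image in $M_1'\times M_2'$ has codimension at most one. By (\ref{eqn:forms}), the form $\sigma_3$ has rank at least $2n_1+2=2n_3$ on $W$. Hence $W$ maps onto $M_3'$.

Since $\dim M_3'>\dim M_1'$, the fibres of $W\to M_1'$ have positive-dimensional images in $M_3'$. So $M_3'$ is covered by a family of curves, on each of which $\delta$ is constant. As $M_3'$ has Picard number one, two general points are connected by a chain of these curves \cite[IV.4.14]{Kol}. Thus $\delta$ is constant on $M_3'$ and hence on $M_1'$.
\smallskip

-- For a fixed point $m$ of $\iota$ one has $\kappa_1(m)=\delta/2$. By Lemma \ref{lem:point}, all fixed points are therefore rationally equivalent.
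\end{proof}

\section{Positivity}

In this section $N$ is anisotropic of rank three.

\subsection{} We begin with the first examples of good vectors.

\begin{lem}\label{lem:base}
Let $u\in N$ with $u^2=2$. Then $u$ is $1$-good, and every Mukai vector $f\in u^\perp$ is $0$-good.
\end{lem}

\begin{proof}
A model of $u$ is a fourfold and so contains an ample divisor $D$ with uniruled components \cite{CMP,OSY}. Each component is dominated by $B\times\PP^1$ for a surface $B$ and is thus $1$-special. By Fujiki's formula, $\int D\,\ell^2\ell'$ is a non-zero multiple of $D.\ell\ne0$. Now apply Lemma \ref{lem:good}.

Let $F$ be the subvariety in Proposition \ref{prop:fixed}. By Lemma \ref{lem:spec}, its specialization to a model $M$ of $f$ has its class in $C_0(M)$. Write $\ell=u+e$ with $e\in H^\perp_\RR$. As $F$ is Lagrangian and $H^\perp$ is irreducible at a generic period, $[F]\cdot e=0$. So $\int_F\ell^n=\int_Fu^n\ne0$, and Lemma \ref{lem:good} applies again.
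\end{proof}

\subsection{} Call a pair $(v_1,v_2)$ in $N$ \emph{admissible} if it is a basis of a primitive positive definite sublattice $H\subset N$ and $v_1.v_2>0$. Then $v_1$, $v_2$, and $v_3=v_1+v_2$ are Mukai vectors. Let $M_1,M_2,M_3$ be models. Specialize the variety $W$ of Proposition \ref{prop:ext} to a cycle $W_0$ on their product. We identify the cohomology of the fibres by parallel transport.

Let $h_i\in H_\RR\cap v_i^\perp$ be the class of square one that is ample on the generic fibres. For $e\in H^\perp_\RR$ with $e^2=-1$ put
$$\ell_i=|c_i|\,h_i+c_i\,e\in H^2(M_i,\RR).$$
These classes are isotropic. Fix $0\leq j_1\leq n_1$ and $0\leq j_2\leq n_2$, and put $j=j_1+j_2$. Then $j\leq n_3$ by (\ref{eqn:dim}).

\begin{lem}\label{lem:pos}
For $e\in H^\perp_\RR\cap N_\RR$, both of the numbers
$$I=\int_{W_0}\ell_1^{n_1}h_1^{j_1}\cdot\ell_2^{n_2}h_2^{j_2}\cdot\ell_3^{n_3-j}\quad\text{and}\quad I'=\int_{W_0}\ell_1^{n_1-j_1}\cdot\ell_2^{n_2-j_2}\cdot\ell_3^{n_3}h_3^j$$
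are non-zero.
\end{lem}

\begin{proof}
We compute $I$ at a generic period. The Hodge group of the product fixes $[W]$ and the $h_i$, and it acts on $H^\perp$ through ${\rm SO}(H^\perp)$. So $I$ takes the same value for all $e\in H^\perp_\RR$ with $e^2=-1$, and we may take $e$ of type $(1,1)$. There are no integral $(1,1)$-classes of negative square, so the K\"ahler cone of each factor is its positive cone \cite{Huy03}. Hence the $\ell_i$ are nef.

The class $\omega=\sum|c_i|h_i$ is ample, and $[W]\cdot\omega=[W]\cdot(\ell_1+\ell_2+\ell_3)$ by Proposition \ref{prop:ext}. Since $\ell_i^{n_i+1}=0$, this gives
$$I=\int_W\ell_1^{n_1}h_1^{j_1}\cdot\ell_2^{n_2}h_2^{j_2}\cdot\omega^{n_3-j}.$$
Expand $n_1+n_2-j$ of the factors $\omega$. All terms are non-negative, and one of them is a positive multiple of
$$\int_W\ell_1^{n_1}h_1^{n_1}\cdot\ell_2^{n_2}h_2^{n_2}\cdot\omega^{n_3-n_1-n_2}.$$
Here $\ell_i^{n_i}h_i^{n_i}$ is a positive multiple of the class of a point. So the integral is a positive multiple of the degree of the general fibre of the surjection of $W$ onto the first two factors. Thus $I>0$.

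Now return to the central fibre and to $e\in N_\RR$. By Lemma \ref{lem:good}, i), the class $\ell_i^{n_i}h_i^k$ is a non-zero multiple of $\ell_i^{n_i-k}(\sigma_i\bar\sigma_i)^k$. Use this in $I'$ with $i=3$, and then replace $-c_3\sigma_3$ by $c_1\sigma_1+c_2\sigma_2$, and likewise for $\bar\sigma_3$. The classes $\ell_i$ and $\sigma_i$ span an isotropic plane, so $\ell_i^{n_i-j_i}\sigma_i^{j_i+1}=0$. The same holds for $\bar\sigma_i$. Therefore only the term $(\sigma_1\bar\sigma_1)^{j_1}(\sigma_2\bar\sigma_2)^{j_2}$ survives, and $I'$ is a non-zero multiple of $I$.
\end{proof}

\begin{prop}\label{prop:rules}
Let $(v_1,v_2)$ be admissible.

i) If $v_1$ is $j_1$-good and $v_2$ is $j_2$-good, then $v_1+v_2$ is $(j_1+j_2)$-good.

ii) If $v_1+v_2$ is $j$-good with $j\leq n(v_1)$ and $v_2$ is $0$-good, then $v_1$ is $j$-good.
\end{prop}

\begin{proof}
By Lemma \ref{lem:spec}, the support of $W_0$ is functional with respect to each factor. An intersection product is supported on the intersection of the supports. So, by Section \ref{sec:functional} and a count of dimensions, $W_0$ induces maps
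$$C_{j_1}(M_1)\otimes C_{j_2}(M_2)\to C_{j_1+j_2}(M_3)\quad\text{and}\quad C_0(M_2)\otimes C_j(M_3)\to C_j(M_1).$$
In case i), the image of $\ell_1^{n_1-j_1}\otimes\ell_2^{n_2-j_2}$ pairs with $\ell_3^{n_3}h_3^{j_1+j_2}$ to give $I'$. In case ii), the image of $\ell_2^{n_2}\otimes\ell_3^{n_3-j}$ pairs with $\ell_1^{n_1}h_1^j$ to give $I$ for $(j_1,j_2)=(j,0)$. Conclude by Lemmas \ref{lem:pos} and \ref{lem:good}, ii).
\end{proof}

\section{Ternary lattices}

\subsection{} From here on, orthogonal complements are taken in $N$. Consider the following condition.
\smallskip

$(\ast)$ There are classes $u_1,u_2,u_3\in N$ of square two with $u_1^\perp+u_2^\perp+u_3^\perp=N$.

\begin{thm}\label{thm:good}
Let $N$ be anisotropic of rank three and assume $(\ast)$. Then every Mukai vector $v$ is $j$-good for all $0\leq j\leq n(v)$. In particular, every model satisfies Conjecture \ref{conj}, is surface decomposable, and is covered by Lagrangian subvarieties.
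\end{thm}

We use Ekedahl's sieve \cite{Eke} in the following form. Let $Z\subset{\mathbb A}^d_\ZZ$ be closed, with $Z_\QQ$ of codimension at least two and $Z(\FF_p)\ne\FF_p^d$ for all $p$. Then the integral points that avoid $Z$ modulo every prime have positive density in every non-empty open cone.

For $a\in N_\RR$ with $a^2>0$, let $\kc(a)$ be the open cone of all $b$ with $a.b>0$ such that $a$ and $b$ span a positive definite plane. So $(a,b)$ is admissible exactly when $b\in\kc(a)$ and $a\wedge b$ is non-zero modulo every prime. For a class $u$ of square two one has
\begin{equation}\label{eqn:cone}
\kc(a)\cap u^\perp_\RR\ne\emptyset\quad\text{if }a\notin\RR u\cup u^\perp_\RR.
\end{equation}
Indeed, a general positive definite plane through $a$ meets $u_\RR^\perp$ in a line that is neither $\RR a$ nor orthogonal to $a$.

\begin{proof}
The last assertion follows from the first by Lemma \ref{lem:special}. The first is proved in three steps.
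\smallskip

-- Let $u^2=2$, and let $a,a'\notin u^\perp$ be Mukai vectors with $a-a'\in u^\perp$ and $\kc(a)\cap\kc(a')\cap u_\RR^\perp\ne\emptyset$. We claim that $a'$ is $0$-good if $a$ is.

We look for $w\in a+u^\perp$ such that $a\wedge w$ and $a'\wedge w$ are primitive. Over $\QQ$ this excludes two points of a plane. Modulo $p$ it excludes at most two points, or at most two lines through one point, and so never the whole plane. By the sieve there is such a $w$ with $w-a\in\kc(a)$ and $w-a'\in\kc(a')$. Both differences are $0$-good by Lemma \ref{lem:base}. Proposition \ref{prop:rules} then shows that $w$, and hence $a'$, is $0$-good.
\smallskip

-- Next, every Mukai vector $v$ is $0$-good. After renumbering, and repeating one of the $u_i$ if necessary, we may assume that $u_1$ is proportional to none of $v,u_2,u_3$. By Lemma \ref{lem:base} we may also assume $v\notin u_1^\perp$. Write $v=g_1+g_2+g_3$ with $g_i\in u_i^\perp$. We look for $b\in u_1^\perp$ such that
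$$v\wedge b,\quad b+g_1,\quad b+g_1+g_2$$
are primitive. Over $\QQ$ this excludes finitely many points. Modulo $p$ it excludes at most a line and two points. These can fill the plane only for $p=2$, and only if $0,v,g_1,g_1+g_2$ are the four elements of $u_1^\perp/2u_1^\perp$. In that case $g_2\equiv v$, so $g_1+g_3\equiv0$ modulo two, and interchanging the indices $2$ and $3$ removes the problem.

By (\ref{eqn:cone}) there is a ray in $\kc(v)\cap u_{1,\RR}^\perp$ that is not contained in $\RR u_i\cup u^\perp_{i,\RR}$ for $i=2,3$. Use the sieve to choose $b$ large and with direction close to this ray. Then $b$, $b+g_1$, $b+g_1+g_2$, and $b+v$ are Mukai vectors, all with directions close to the ray. The first two lie in $u_1^\perp$ and so are $0$-good. By (\ref{eqn:cone}) for the ray and by openness, the first step applies with $u=u_2$ and then with $u=u_3$. So $b+v$ is $0$-good. As $(v,b)$ is admissible, $v$ is $0$-good by Proposition \ref{prop:rules}, ii).
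\smallskip

-- Finally, let $a$ be $j$-good and let $a'\ne\pm a$ be a Mukai vector with $n(a')\geq j$. The cone $\kc(a)\cap\kc(a')$ is not empty. If $a$ and $a'$ span a definite plane, the cone meets this plane. Otherwise the plane has a positive orthogonal complement, and the cone contains vectors close to it. By the sieve there is a $w$ for which $(a,w-a)$ and $(a',w-a')$ are admissible. The differences are $0$-good by the second step. So $w$ and $a'$ are $j$-good.

It thus suffices to find one $j$-good vector for each $j$. By Lemma \ref{lem:base} there is a $1$-good vector, and hence all Mukai vectors are $1$-good. If $a$ is $j$-good and $(a,b)$ is any admissible pair, then $a+b$ is $(j+1)$-good by Proposition \ref{prop:rules}, i).
\end{proof}

\subsection{} It remains to verify $(\ast)$.

\begin{prop}\label{prop:arith}
Let $N$ be an even anisotropic lattice of signature $(2,1)$. If $N^*/N$ is cyclic of order divisible neither by $3$ nor by $4$, then $(\ast)$ holds.
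\end{prop}

\begin{proof}
An even lattice of odd rank has even determinant. So $\det N=-2D$ with $D$ prime to $6$. For every $p$, the lattice $N_p=N\otimes\ZZ_p$ has a unimodular orthogonal summand $P_p$ of rank two. For $p=2$ we can take $P_2\simeq A_2\otimes\ZZ_2$. Indeed, if $N_2=U\oplus\ZZ_2z$ with standard basis $x,y$ of $U$, then $x+z$ and $y+z$ span such a summand.

Each $P_p$ represents $2$, and $N$ is unique in its genus \cite[Cor.\ 1.13.3]{Nik}. So there is a class $u_1\in N$ of square two which, for a suitable choice of the summands, lies in $P_p$ for all $p$. It suffices to find $u_2$ and $u_3$ such that, for every $p$, the linear form defined by one of them is independent modulo $p$ of the one defined by $u_1$.

Let $\theta$ denote the spinor norm. The stabilizer of $u_1$ is the norm one torus of $\QQ(\sqrt D)$. Strong approximation for the spin group therefore gives the following, see \cite[Sec.\ 5.6]{CTX}. If $g_p\in{\rm SO}(N_p)$ are almost all trivial and
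\begin{equation}\label{eqn:spin}
\prod\nolimits_p(\theta(g_p),D)_p=1,
\end{equation}
then $(g_pu_1)_p$ can be approximated by classes of square two in $N$.

Let $g_2$ be a rotation of $P_2$ of order three. For $p\mid D$, the group ${\rm SO}(P_p/p)$ is cyclic of order $p\pm1\geq4$. Let $g_p$ be a rotation of $P_p$ with $g_p\not\equiv\pm1$. Then $u_1$ and $g_pu_1$ span $P_p$ for all $p\mid2D$.

The number of places at which $N$ is anisotropic is even and positive, and the real place is not one of them. So $N$ is anisotropic at an odd prime $q$. Then $D$ has odd valuation at $q$, and ${\rm SO}(P_q/q)$ has order $q+1\geq6$. For $g_q$ we may lift either a generator or its square, and the two choices give opposite symbols in (\ref{eqn:spin}). So we can arrange (\ref{eqn:spin}). This yields a class $u_2$ that works for all $p\mid2D$, and hence for all but finitely many $p$.

At the remaining primes $p$, the lattice $N_p$ is unimodular, $p$ is odd, and the spin group acts irreducibly on $N/pN$. Strong approximation thus provides $g\in{\rm SO}(N)$ such that $u_3=gu_1$ is independent of $u_1$ modulo each of them.
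\end{proof}

\begin{thm}\label{thm:main}
Let $X$ be a projective hyperk\"ahler manifold of ${\rm K3}^{[n]}$ type, $n\geq2$, of Picard number at least two. Assume that $T(X)^*/T(X)$ is cyclic of order divisible neither by $3$ nor by $4$. Then $\dim S_iX=2n-i$ for $i=0,\ldots,n$. In particular, $X$ contains a Lagrangian constant cycle subvariety.
\end{thm}

\begin{proof}
The lattices $N$ and $T(X)$ have isomorphic discriminant groups. If $N$ is isotropic, then $X$ is a moduli space of stable objects on a twisted K3 surface \cite{Huy17,BM}, and the assertion is known \cite{SYZ,MZ,CLZZ}. By \cite[Cor.\ 1.13.5]{Nik}, this includes all cases with ${\rm rk}(N)\geq4$. Otherwise $N$ is anisotropic of rank three, and Proposition \ref{prop:arith} and Theorem \ref{thm:good} apply.
\end{proof}

\begin{exa}
The fourfolds of ${\rm K3}^{[2]}$ type with $\NS(X)\simeq\left(\begin{smallmatrix}4&1\\1&-16\end{smallmatrix}\right)$ depend on $19$ parameters. Here $N=\langle2\rangle\oplus\NS(X)$ has a cyclic discriminant group of order $130$. It is anisotropic over $\QQ_{13}$, as $-2$ is not a square modulo $13$. Since $A_2$ and $A_1^2$ are isotropic over $\QQ_{13}$, neither is contained in $N$. So these fourfolds do not arise as moduli spaces from a twisted K3 surface, a cubic fourfold, or a Gushel--Mukai fourfold.
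\end{exa}

\section{Further questions and remarks}\label{sec:further}

\subsection{} For Picard number one, $N$ is definite. The isometry of infinite order in Lemma \ref{lem:good} is then missing. More seriously, $N$ usually contains at most one pair $\pm u$ of classes of square two. Starting from $u^\perp$, sums and differences never lead out of this line.

\subsection{} The hypothesis on the discriminant has a similar origin. Suppose that all classes of square two define proportional linear forms modulo a prime $p$. This happens for $N_3\simeq U\oplus\langle3\rangle$, and for $p$ odd when $N^*/N$ is not cyclic at $p$. Then the $u^\perp$ generate a proper sublattice, and Proposition \ref{prop:rules} produces no $0$-good vectors outside of it. One would like to know whether the existence of a Lagrangian constant cycle subvariety depends only on the rational Hodge structure $H^2(X,\QQ)$ with its quadratic form.

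\end{document}
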